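# Exact Truthmaker Logic with a Conditional Is as Complex as Second-Order Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact consequence relations of Fine's truthmaker semantics for intuitionistic propositional logic. Without the conditional, exact entailment is known to be compact and decidable. We show that with the conditional, exact entailment, exact equivalence and containment are each many-one equivalent to validity in full second-order logic, so none of them has a recursive axiomatization. Exact entailment is also not compact, and it is undecidable already for formulas without nested conditionals.

## 1 Introduction

In this paper, we determine the complexity of *exact entailment* in the truthmaker semantics for intuitionistic logic. In truthmaker semantics [17, 9], formulas are evaluated at *states*, which are ordered by parthood and can be fused. A state *exactly verifies* a sentence if it makes the sentence true and is wholly relevant to it. Logically equivalent sentences can therefore have different verifiers:

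(1) **Failure of absorption**

&emsp;a. It is raining. $\quad p$

&emsp;b. It is raining, or it is raining and windy. $\quad p\vee(p\wedge q)$

The presence of rain and wind exactly verifies (1b), but not (1a).

Fine [7] extended the framework to the intuitionistic conditional. A verifier of $\varphi\supset\psi$ is obtained by choosing a verifier of $\psi$ for each verifier of $\varphi$, and fusing the resulting *conditional connections*. Thus (2) has a verifier for each way of assigning a method of payment to each means of transport.

(2) **Conditionals**

&emsp;a. If you take the bus or the tram, you pay in cash or by card.

&emsp;b. $(p\vee q)\supset(r\vee r')$

A state *inexactly* verifies a formula if one of its parts exactly verifies it. Fine showed that the logic of inexact verification is intuitionistic logic. But that logic does not see the distinction in (1). The relations that do see it are *exact entailment* (preservation of exact verification), *exact equivalence*, and *containment* (one content being part of another).

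For languages without the conditional these relations are well understood. Fine and Jago [10] proved that exact entailment is compact and decidable and gave a complete calculus for it; further calculi are given in [13]. Knudstorp [12] established compactness and decidability for a large family of variants of the semantics, using a translation into first-order logic and a finite model property. Fine [8] showed that containment yields Angell's logic of analytic implication [3], and the combination of analytic and intuitionistic implication is considered in [6]. To our knowledge, it has remained open whether the exact relations are decidable, or at least axiomatizable, for the full semantics of [7].

We answer both questions negatively. Each of the three relations is many-one equivalent to validity in full second-order logic (Theorem 4.3). Over finite frames each is $\Pi^0_1$-complete (Corollary 4.4). Exact entailment keeps its complexity if states are sets and fusion is union (Theorem 4.6). It is undecidable even when conditionals are not nested (Theorem 4.7), and it is not compact (Theorem 4.8).

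Our proof treats the verifiers of an atom as individuals. The verifiers of a conjunction are then tuples, and those of a conditional are arbitrary functions. Conditionals can state axioms about these objects, but the axioms may hold vacuously, because some tuple or function is represented by an inconsistent state. Team logics exclude vacuous satisfaction with a nonemptiness atom [18]. Our language has nothing of the kind. We show that the required condition, that *every* verifier of a given formula is consistent, can be simulated by the failure of an exact entailment.

Several recent results concern neighbouring systems. Fine's clause for the conditional has the same form as the one in unrestricted inquisitive semantics [4], and it resembles Medvedev's interpretation of implication between problems. The logics of finite and of infinite problems are undecidable, but the first is co-recursively enumerable and the second is recursively axiomatizable; see [1]. Adding Boolean negation to truthmaker logic over semilattices also gives an undecidable but recursively enumerable logic; see [2]. Closest in method is the proof by Ciardelli and Kontinen [5] that inquisitive first-order logic is neither compact nor axiomatizable. As in their proof, the conclusion of our entailment says that the model is defective. Their language, however, has quantifiers, and its models come with a domain of individuals. We have to recover both in a propositional language.

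Section 2 presents the semantics and proves the upper bound. In Section 3, we code second-order logic by propositional formulas. Section 4 contains the main theorems, and Section 5 lists some open problems. We work in ZFC.

## 2 Truthmaker Semantics for Intuitionistic Logic

We begin by recalling the semantics of [7] and recording a few elementary facts.

**Definition 2.1 (Syntax).** Formulas are generated from a countably infinite set of atoms $p$ by
$$\varphi ::= p\mid\bot\mid(\varphi\wedge\varphi)\mid(\varphi\vee\varphi)\mid(\varphi\supset\varphi).$$
A formula is *unnested* if no occurrence of $\supset$ is in the scope of another.

**Definition 2.2 (Frames and models).** A *frame* is a complete lattice $(S,\sqsubseteq)$ with a binary operation $\to$ such that
$$s\to t\sqsubseteq u\iff t\sqsubseteq s\sqcup u.$$
We call the elements of $S$ *states*, read $\sqsubseteq$ as "is part of", and call joins *fusions*. A *model* is a frame with a valuation $V$ assigning a set of states to each atom and to $\bot$. We require that for each atom $p$, every member of $V(\bot)$ has a part in $V(p)$.

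**Definition 2.3 (Semantics).** The set $[\varphi]$ of *(exact) verifiers* of $\varphi$ in a model is given by $[p]=V(p)$, $[\bot]=V(\bot)$, and
$$\begin{aligned}
[\varphi\wedge\psi]&=\{s\sqcup t\mid s\in[\varphi],\ t\in[\psi]\},\\
[\varphi\vee\psi]&=[\varphi]\cup[\psi],\\
[\varphi\supset\psi]&=\{\langle F\rangle\mid F\text{ is a function from }[\varphi]\text{ to }[\psi]\},
\end{aligned}$$
where $\langle F\rangle:=\bigsqcup_{a\in[\varphi]}(a\to F(a))$. We write $s\Vdash\varphi$ if some part of $s$ belongs to $[\varphi]$.

**Definition 2.4 (Consequence).**

- $\Gamma$ *exactly entails* $\psi$, written $\Gamma\vDash\psi$, if $\bigcap_{\varphi\in\Gamma}[\varphi]\subseteq[\psi]$ in every model.
- $\varphi$ and $\psi$ are *exactly equivalent*, written $\varphi\equiv\psi$, if $[\varphi]=[\psi]$ in every model.
- $\varphi$ *contains* $\psi$, written $\varphi\succeq\psi$, if in every model each verifier of $\varphi$ has a part verifying $\psi$, and each verifier of $\psi$ is part of a verifier of $\varphi$.

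The simplest frames are the *powerset frames* $(\wp(W),\subseteq)$, in which $s\to t=t\setminus s$. For example, if $[p]=\{\{1\},\{2\}\}$ and $[q]=\{\{1,3\},\{2,4\}\}$, then the verifiers of $p\supset q$ are $\{3,4\}$, $\{1,3\}$, $\{2,4\}$ and $\{1,2,3,4\}$. The same model shows that $p\wedge q\nvDash p$.

Our reductions do not use $\bot$, and in our countermodels every atom has a verifier. The results are therefore unchanged if $\bot$ is omitted or if valuations are required to be nonempty.

The following is immediate from the definitions.

**Fact 2.5.** *Let $F:[\varphi]\to[\psi]$.*

(i) *$\langle F\rangle\sqsubseteq u$ iff $F(a)\sqsubseteq a\sqcup u$ for all $a\in[\varphi]$. In particular, $F(a)\sqsubseteq a\sqcup\langle F\rangle$, and $\langle F\rangle$ is part of the fusion of the values of $F$.*

(ii) *The relation $\Vdash$ is preserved under passing to larger states, and it obeys the classical clauses for $\wedge$ and $\vee$. If $s\Vdash\varphi\supset\psi$ and $s\Vdash\varphi$, then $s\Vdash\psi$.*

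Our countermodels are built from posets. The downward closed subsets of a poset $W$ form a frame under inclusion, in which $s\to t$ is the downward closure of $t\setminus s$. If the order is discrete, this is a powerset frame. We say that a state $s$ *holds* at a point $w$ if $w\notin s$, and *fails* there otherwise. A state is thus identified with the set of points it excludes. Unfolding the definitions gives:

**Fact 2.6.** *In the frame of a poset:*

(i) *$s\sqsubseteq t$ iff $s$ holds wherever $t$ holds;*

(ii) *a fusion holds at $w$ iff all the states fused hold at $w$;*

(iii) *$\langle F\rangle$ holds at $w$ iff for every $w'\geq w$ and every argument $a$ of $F$ that holds at $w'$, the value $F(a)$ holds at $w'$.*

We can now give the easy half of the main result.

**Proposition 2.7 (Upper bound).** *Exact entailment from finitely many premises, exact equivalence and containment are many-one reducible to second-order validity. The same holds over powerset frames.*

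*Proof.* Use a binary predicate for $\sqsubseteq$, and a unary predicate for $\bot$ and for each subformula of the formulas concerned. Definitions 2.2–2.4 quantify only over states, sets of states and functions on states. Atoms that do not occur can be ignored, since they may be given the value $S$. So we can compute a second-order sentence whose models are the countermodels to a given claim. Up to isomorphism, the powerset frames are the complete atomic Boolean algebras, and this class is second-order definable. ∎

## 3 Coding Second-Order Logic

In Section 3.1, we bring second-order sentences into a many-sorted normal form. In Section 3.2, we translate this normal form into propositional formulas and show how to extract a structure from their verifiers. Section 3.3 treats the converse direction.

### 3.1 Specifications

**Definition 3.1 (Specifications and solutions).** A *specification* $\Sigma$ consists of:

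- a finite set $I$ of *sorts*, including $0$ and $1$;
- a finite set of *predicates* $R$, each with a nonempty *type* $I_R\subseteq I$, including $U$ of type $\{1\}$ and $E$ of type $\{0,1\}$;
- a finite set of *prohibitions*, each a nonempty finite set of literals $R$ or $\neg R$;
- a finite set of *demands*, each a pair $(R,j)$ with $j\in I_R$.

Given nonempty sets $D_i$ for $i\in I$, a *$J$-tuple* is an element of $\prod_{i\in J}D_i$, and an *assignment* is an $I$-tuple. A *structure* consists of such sets together with a set of $I_R$-tuples for each $R$. A tuple defined on all of $I_R$ *satisfies* $R$ if its restriction to $I_R$ is in this set, and satisfies $\neg R$ otherwise. A structure is a *solution* of $\Sigma$ if:

(S1) no assignment satisfies all the literals of a prohibition;

(S2) for each demand $(R,j)$, every $(I\setminus\{j\})$-tuple extends to an assignment satisfying $R$;

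(S3) for each $X\subseteq D_1$ there is $d\in D_0$ such that, for all $a\in D_1$ with $U(a)$, we have $E(a,d)$ iff $a\in X$.

A structure satisfying (S1) and (S2) is a *weak solution*.

The next lemma combines two classical devices: Hintikka's reduction of higher-order logic to a single comprehension axiom [11], and the simulation of equality and substitution by extra predicates (cf. [14]). We include a proof because we need this particular form.

**Lemma 3.2 (Normal form).** *From a second-order sentence $\sigma$ one can compute a specification $\Sigma_\sigma$ such that:*

(i) *if $\sigma$ has a (finite) model, then $\Sigma_\sigma$ has a (finite) solution;*

(ii) *if $\Sigma_\sigma$ has a solution, then $\sigma$ has a model of size at most $|D_0|$. If $\sigma$ is first-order, a weak solution suffices.*

*Proof.* We may assume that $\sigma$ is relational, has no nullary predicates, and quantifies only over individuals and over relations of one arity $k\geq1$.

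*Step 1.* Take new predicates $D,U,E,T$ of arities $1,1,2,k+1$. Call a structure *full* if every subset of $U$ has the form $\{a\in U\mid E(a,d)\}$.

We form a first-order sentence $\sigma'$ as follows. Relativize the individual quantifiers of $\sigma$ to $D$. Replace each relation variable $X$ by an unrelativized individual variable $y_X$, and $X(\bar x)$ by $\exists z(T(\bar x,z)\wedge E(z,y_X))$. Finally, add a conjunct saying that $D$ is nonempty and that $T$ is the graph of an injection from $D^k$ into $U$.

In a full model of $\sigma'$, every element codes a $k$-ary relation on $D$, and every such relation has a code. So $D$ carries a model of $\sigma$. If $\sigma$ is first-order, fullness is not needed for this. Conversely, a model of $\sigma$ with domain $D$ gives a full model of $\sigma'$ on the disjoint union of $D$, $D^k$ and $\wp(D^k)$, in which the old predicates keep their extensions.

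*Step 2.* Put $\sigma'$ in prenex form and introduce predicates $G$ for the graphs of its Skolem functions. Replace equality by a binary predicate $\approx$, and add the axioms saying that $\approx$ is a congruence. We obtain an equality-free sentence
$$\psi=\forall v_1\dots v_n\,\theta\ \wedge\ \bigwedge_G\forall v_1\dots v_{r_G}\exists v_0\,G(v_1,\dots,v_{r_G},v_0),$$
where $\theta$ is quantifier-free and $n$ is at least the arity of every predicate. Every model of $\sigma'$ expands to a model of $\psi$, and the quotient of a model of $\psi$ by $\approx$ satisfies $\sigma'$.

*Step 3.* The sorts of $\Sigma_\sigma$ are $0,1,\dots,n,1',\dots,n'$. For each $r$-ary predicate $R$ of $\psi$ we take a predicate $R'$ of type $\{1',\dots,r'\}$, and a predicate $R_{\bar\imath}$ of type $\{i_1,\dots,i_r\}$ for each $\bar\imath\in\{0,\dots,n\}^r$. For distinct sorts $i,j$ we take a predicate $\mathrm{Id}_{ij}$ of type $\{i,j\}$. The distinguished predicates are $U_1$ and $E_{1,0}$.

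The prohibitions are the falsifying rows in the truth tables of the following Boolean conditions:

(a) $\theta$, with each $R(v_{i_1},\dots,v_{i_r})$ read as $R_{\bar\imath}$;

(b) $\mathrm{Id}_{0i}\wedge\mathrm{Id}_{0j}\Rightarrow\mathrm{Id}_{ij}$, for distinct $i,j\neq0$;

(c) $\mathrm{Id}_{i_11'}\wedge\dots\wedge\mathrm{Id}_{i_rr'}\Rightarrow(R_{\bar\imath}\Leftrightarrow R')$.

The demands are $(\mathrm{Id}_{0j},j)$ for $j\neq0$, and $(G_{1,\dots,r_G,0},0)$ for each $G$.

For (i), take a full model of $\psi$ as provided by Steps 1 and 2. Let every $D_i$ be its domain, interpret $\mathrm{Id}_{ij}$ as identity, and interpret $R_{\bar\imath}$ and $R'$ as $R$ applied to the indicated coordinates. This is a solution.

For (ii), take a weak solution. Let $\iota_0$ be the identity on $D_0$. For $j\neq0$, use (S2) to choose $\iota_j:D_0\to D_j$ with $\mathrm{Id}_{0j}(a,\iota_ja)$ for all $a$. By (b), we have $\mathrm{Id}_{ij}(\iota_ia,\iota_ja)$ whenever $j\neq0$ and $i\neq j$. Define a structure $\mathfrak M$ on $D_0$ by letting $R(a_1,\dots,a_r)$ hold iff $R'(\iota_{1'}a_1,\dots,\iota_{r'}a_r)$. For all $a_0,\dots,a_n\in D_0$ we then have
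$$\mathfrak M\models R(a_{i_1},\dots,a_{i_r})\iff(\iota_0a_0,\dots,\iota_na_n)\text{ satisfies }R_{\bar\imath}.\tag{$*$}$$
To see this, extend the tuple on the right to an assignment with value $\iota_{l'}a_{i_l}$ at $l'$ for each $l\leq r$, and apply (c). By $(*)$, condition (a) and the demands for the predicates $G$, we get $\mathfrak M\models\psi$. This settles the first-order case.

Now suppose that (S3) holds. If $\iota_1a=\iota_1a'$, then $a\approx a'$, by $(*)$ for $\approx_{1,2}$ and the fact that $a'\approx a'$. So if $X\subseteq U^{\mathfrak M}$ is closed under $\approx$, we have $a\in X$ iff $\iota_1a\in\iota_1[X]$. Applying (S3) to $\iota_1[X]$ and using $(*)$, we find $d$ with $X=\{a\in U^{\mathfrak M}\mid E(a,d)\}$. Hence $\mathfrak M/{\approx}$ is a full model of $\sigma'$. ∎

### 3.2 From states to solutions

Fix a specification $\Sigma$. We use the following distinct atoms:

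- $x_i$ for each sort $i$, and $p_L$ for each literal $L$;
- the *modes* $m_{\rm pro}$, $m_{\rm set}$, and $m_\delta$ for each demand $\delta$;
- $t_0$ and $t_1$, which serve as truth values;
- $f$, which marks a state as inconsistent.

For nonempty $J\subseteq I$, let $x_J:=\bigwedge_{i\in J}x_i$. Let $Z:=x_1\supset(t_0\vee t_1)$.

**Definition 3.3 (The formulas $H$, $C$ and $K$).** $H$ is the conjunction of the following formulas:

(H1) $x_{I_R}\supset(p_R\vee p_{\neg R})$, for each predicate $R$;

(H2) $(m_\delta\wedge x_{I\setminus\{j\}})\supset x_j$, for each demand $\delta=(R,j)$;

(H3) $(m_{\rm set}\wedge Z)\supset x_0$;

(H4) $(m_{\rm pro}\wedge\bigwedge_{L\in\Pi}p_L)\supset f$, for each prohibition $\Pi$;

(H5) $(m_\delta\wedge p_{\neg R})\supset f$, for each demand $\delta=(R,j)$;

(H6) $(m_{\rm set}\wedge p_U\wedge t_1\wedge p_{\neg E})\supset f$ and $(m_{\rm set}\wedge p_U\wedge t_0\wedge p_E)\supset f$.

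Further,
$$C:=(m_{\rm pro}\wedge x_I)\ \vee\bigvee_{\delta=(R,j)}(m_\delta\wedge x_{I\setminus\{j\}})\ \vee\ (m_{\rm set}\wedge Z\wedge x_1),$$
and $K$ is the conjunction of all the $x_i$, all the modes, $t_0$, $t_1$ and $f$.

The three parts of $C$ correspond to (S1), (S2) and (S3). The next lemma says that if the verifiers of $C$ below some large enough state $b$ are consistent with $H$, then the verifiers of the $x_i$ below $b$ form a solution.

**Lemma 3.4 (Extraction).** *In any model, let $h\sqsubseteq s$ and $h\sqsubseteq b$, where $h\Vdash H$ and $b\Vdash K$. Suppose that*
$$s\sqcup c\nVdash f\quad\text{for all }c\in[C]\text{ with }c\sqsubseteq b.\tag{$\dagger$}$$
*Then $\Sigma$ has a solution with $D_i\subseteq S$ for all $i$.*

*Proof.* Let $D_i:=\{a\in[x_i]\mid a\sqsubseteq b\}$. These sets are nonempty since $b\Vdash K$. For the same reason we can fix verifiers $\mu_{\rm pro},\mu_{\rm set},\mu_\delta,\tau_0,\tau_1\sqsubseteq b$ of the modes and of $t_0,t_1$. Write $\hat\alpha$ for the fusion of the entries of a tuple $\alpha$.

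Let an $I_R$-tuple $\alpha$ satisfy $R$ iff $s\sqcup\hat\alpha\Vdash p_R$. By (H1) and Fact 2.5(ii), for every tuple $\alpha$ and literal $L$,
$$\text{if }\alpha\text{ satisfies }L,\text{ then }s\sqcup\hat\alpha\Vdash p_L.\tag{$\ddagger$}$$

(S1): Suppose that an assignment $\alpha$ satisfies all the literals of a prohibition. The state $c:=\mu_{\rm pro}\sqcup\hat\alpha$ verifies $C$ and is part of $b$. By $(\ddagger)$ and (H4), $s\sqcup c\Vdash f$, contradicting $(\dagger)$.

(S2): Let $\delta=(R,j)$, and let $\alpha$ be an $(I\setminus\{j\})$-tuple. The state $c:=\mu_\delta\sqcup\hat\alpha$ verifies $C$ and is part of $b$. By (H2) there is $d\in[x_j]$ with $d\sqsubseteq h\sqcup c\sqsubseteq b$, so $d\in D_j$. Let $\beta$ extend $\alpha$ by $d$. Then $\hat\beta\sqsubseteq s\sqcup c$. If $\beta$ satisfied $\neg R$, then $(\ddagger)$ and (H5) would give $s\sqcup c\Vdash f$. So $\beta$ satisfies $R$.

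(S3): Let $X\subseteq D_1$. Define $F$ on $[x_1]$ by $F(a)=\tau_1$ if $a\in X$, and $F(a)=\tau_0$ otherwise. Then $z:=\langle F\rangle$ verifies $Z$, and $z\sqsubseteq\tau_0\sqcup\tau_1\sqsubseteq b$. By (H3) there is $d\in[x_0]$ with $d\sqsubseteq h\sqcup\mu_{\rm set}\sqcup z\sqsubseteq b$, so $d\in D_0$.

Let $a\in D_1$ satisfy $U$. The state $c:=\mu_{\rm set}\sqcup z\sqcup a$ verifies $C$ and is part of $b$, and $s\sqcup c$ has $a$, $d$ and $F(a)$ as parts. If $a\in X$ and $E(a,d)$ fails, or if $a\notin X$ and $E(a,d)$ holds, then $(\ddagger)$ and (H6) give $s\sqcup c\Vdash f$. Hence $E(a,d)$ iff $a\in X$. ∎

**Remark 3.5.** The same proof gives two variants.

(i) Let $H^\circ$ be $H$ without (H3) and (H6), and let $C^\circ$ be $C$ without its last disjunct. With these in place of $H$ and $C$, we obtain a weak solution.

(ii) Of (H1) and (H4) we used only that $s$ inexactly verifies them. So we may add infinitely many predicates and prohibitions to $\Sigma$. If $s$ inexactly verifies the new instances of (H1) and (H4), we obtain a solution of the enlarged specification.

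### 3.3 From solutions to states

Now fix a solution of $\Sigma$. For each demand $\delta=(R,j)$ and each $(I\setminus\{j\})$-tuple $\alpha$, choose a witness $d_{\delta,\alpha}\in D_j$ for (S2). For each $X\subseteq D_1$, choose a witness $d_X\in D_0$ for (S3). Let $t_X(a)$ be the atom $t_1$ if $a\in X$, and $t_0$ otherwise.

We reserve two further atoms $g$ and $e$ for Section 4. The *tokens* are the pairs $(i,d)$ with $d\in D_i$, the atoms $p_L$, the modes, and $t_0,t_1,f,g$. Identifying a tuple with its graph, we regard it as a set of tokens.

For a set $N$ of tokens, let $N^+$ consist of $N$, the token $g$, and every $p_L$ such that some tuple included in $N$ satisfies $L$. The *test sets* are:

(T1) $(\{m_{\rm pro}\}\cup\alpha)^+$, for each assignment $\alpha$;

(T2) $(\{m_\delta,(j,d_{\delta,\alpha})\}\cup\alpha)^+$, for each demand $\delta=(R,j)$ and $(I\setminus\{j\})$-tuple $\alpha$;

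(T3) $(\{m_{\rm set},(1,a),t_X(a)\}\cup\{(0,d_Y)\mid Y\subseteq D_1,\ t_Y(a)=t_X(a)\})^+$, for each $X\subseteq D_1$ and $a\in D_1$.

Every test set contains $g$ and exactly one mode, and none contains $f$.

**Definition 3.6 (Token models).** Let $W$ be a poset whose points are labelled by sets of tokens, so that labels grow along the order and each test set labels some maximal point. The maximal points labelled by test sets are called *test points*. For a token $\tau$, let $|\tau|$ be the state that holds at just those points whose label contains $\tau$.

The *token model* on $W$ is the frame of $W$ with $V(x_i)=\{|(i,d)|\mid d\in D_i\}$, and with $V(q)=\{|q|\}$ for each atom $q$ that is a token. All other atoms, and $\bot$, have the single verifier $W$.

In a token model, put
$$|\alpha|:=\bigsqcup_{\tau\in\alpha}|\tau|\qquad\text{and}\qquad z_X:=\bigsqcup_{a\in D_1}\big(|(1,a)|\to|t_X(a)|\big).$$
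The verifiers of $x_J$ are the states $|\alpha|$ for $J$-tuples $\alpha$, and the test points (T1) show that these are pairwise distinct. It follows that the verifiers of $Z$ are the states $z_X$. Similarly, the test points (T2) distinguish the states $|m_\delta|\sqcup|\alpha|$. At the test point (T3) for $X$ and $a$, the state $z_Y$ holds iff $t_Y(a)=t_X(a)$, so these points distinguish the states $|m_{\rm set}|\sqcup z_X$.

We can therefore associate with each conjunct of $H$ an *intended function* from the verifiers of its antecedent to those of its consequent:

| Conjunct | Argument | Value |
|---|---|---|
| (H1) | $\lvert\alpha\rvert$ | $\lvert p_L\rvert$, where $L\in\{R,\neg R\}$ is satisfied by $\alpha$ |
| (H2) | $\lvert m_\delta\rvert\sqcup\lvert\alpha\rvert$ | $\lvert(j,d_{\delta,\alpha})\rvert$ |
| (H3) | $\lvert m_{\rm set}\rvert\sqcup z_X$ | $\lvert(0,d_X)\rvert$ |
| (H4)–(H6) | any | $\lvert f\rvert$ |

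Let $h_0\in[H]$ be the fusion of the states $\langle F\rangle$ for the intended functions $F$.

**Lemma 3.7.** *In every token model:*

(i) *$h_0$ holds at every test point;*

(ii) *every verifier of $C$ holds at some test point.*

*Proof.* (i) Test points are maximal. By Fact 2.6, it suffices to show that whenever an argument of an intended function holds at a test point, so does its value. For (H1) this follows from the definition of $N^+$. Every other conjunct has a mode in its antecedent, so we need only consider the conjuncts belonging to the mode of the point.

At (T1), the tokens $p_L$ present are those for the literals satisfied by $\alpha$. By (S1), no argument for (H4) holds.

At (T2), the only argument for (H2) that holds is $|m_\delta|\sqcup|\alpha|$, and its value holds. The only $I_R$-tuple included in the label satisfies $R$. So $p_{\neg R}$ is absent, and the argument for (H5) fails.

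At (T3), the arguments for (H3) that hold are the $|m_{\rm set}|\sqcup z_Y$ with $t_Y(a)=t_X(a)$, and their values hold. For (H6), suppose that $p_U$ is present, so that $U(a)$. For every $Y$ with $t_Y(a)=t_X(a)$, we have $E(a,d_Y)$ iff $a\in X$. So if $a\in X$, then $t_0$ and $p_{\neg E}$ are absent, and if $a\notin X$, then $t_1$ and $p_E$ are absent. In both cases the arguments for (H6) fail.

(ii) A verifier of $C$ has the form $|m_{\rm pro}|\sqcup|\alpha|$, or $|m_\delta|\sqcup|\alpha|$, or $|m_{\rm set}|\sqcup z_X\sqcup|(1,a)|$. It holds at the corresponding point (T1), (T2) or (T3). ∎

## 4 Non-axiomatizability

It remains to express the consistency condition $(\dagger)$ by the failure of an entailment. We do this in two ways. The first treats all three consequence relations at once. The second gives finer information about exact entailment.

### 4.1 Entailment, equivalence and containment

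Given $\Sigma$, define
$$P:=H\wedge(g\supset K),\qquad Q:=H\wedge\big(g\supset(C\wedge(f\supset K))\big).$$
The idea is that a verifier of $C$ which is inconsistent with $H$ triggers the conditional $f\supset K$, and so recovers a verifier of $K$. We need two lemmas.

**Lemma 4.1.** *If $[P]\not\subseteq[Q]$ in a model, then $\Sigma$ has a solution with $D_i\subseteq S$ for all $i$.*

**Lemma 4.2.** *If $\Sigma$ has a (finite) solution, then there is a (finite) model in which some verifier of $P$ is not part of any verifier of $Q$.*

We postpone their proofs and first derive the main theorem.

**Theorem 4.3 (Equivalence with second-order logic).** *Let $\sigma$ be a second-order sentence, and let $P,Q$ be the formulas for $\Sigma_\sigma$. Then*
$$\sigma\text{ has no model}\iff P\vDash Q\iff P\vee Q\equiv Q\iff Q\succeq P\vee Q.$$
*Consequently, exact entailment from one premise (or from finitely many), exact equivalence and containment are each many-one equivalent to validity in full second-order logic.*

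*Proof.* If $\sigma$ has no model, then $P\vDash Q$ by Lemmas 3.2(ii) and 4.1. Clearly $P\vDash Q$ implies $P\vee Q\equiv Q$, which implies $Q\succeq P\vee Q$. If $\sigma$ has a model, then $Q\not\succeq P\vee Q$ by Lemmas 3.2(i) and 4.2. A sentence is valid iff its negation has no model, so second-order validity reduces to each of the relations. Proposition 2.7 gives the converse reductions. ∎

Recall that the *Löwenheim number* of second-order logic is the least cardinal $\kappa$ such that every satisfiable second-order sentence has a model of size at most $\kappa$.

**Corollary 4.4.** *Each of the three relations has the following properties.*

(i) *It is not recursively enumerable, and it is not definable in $n$th-order arithmetic for any $n$.*

(ii) *It has an instance that holds if and only if the Continuum Hypothesis does.*

(iii) *The least $\kappa$ such that every invalid instance has a countermodel with at most $\kappa$ states is the Löwenheim number of second-order logic.*

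(iv) *The corresponding relation over finite frames is $\Pi^0_1$-complete.*

*Proof.* Truth in $n$th-order arithmetic reduces to second-order validity, and there is a second-order sentence that is valid iff the Continuum Hypothesis holds (see [16]). With Tarski's undefinability theorem, this gives (i) and (ii).

A countermodel to any of the three claims about $P$ and $Q$ in Theorem 4.3 has $[P]\not\subseteq[Q]$. By Lemmas 4.1 and 3.2(ii), it has at least as many states as the smallest model of $\sigma$. Together with the proof of Proposition 2.7, this gives (iii).

By the same observation and the finite cases of Lemmas 3.2(i) and 4.2, each of the three claims has a finite countermodel iff $\sigma$ has a finite model. The latter problem is $\Sigma^0_1$-complete already for first-order $\sigma$, by Trakhtenbrot's theorem [15]. Since finite countermodels can be searched for effectively, (iv) follows. ∎

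We now return to the two lemmas.

*Proof of Lemma 4.1.* Suppose that there is no such solution. Take a verifier $h\sqcup\langle F\rangle$ of $P$, where $h\in[H]$ and $F:[g]\to[K]$.

Let $\gamma\in[g]$. By Lemma 3.4 with $s=h$ and $b=h\sqcup F(\gamma)$, there is $c_\gamma\in[C]$ such that
$$c_\gamma\sqsubseteq h\sqcup F(\gamma)\qquad\text{and}\qquad h\sqcup c_\gamma\Vdash f.$$
Let $u_\gamma\in[f\supset K]$ be given by the constant function with value $F(\gamma)$. By Fact 2.5(i), $u_\gamma\sqsubseteq F(\gamma)$. Since $h\sqcup c_\gamma$ has a part verifying $f$, we also have $F(\gamma)\sqsubseteq h\sqcup c_\gamma\sqcup u_\gamma$.

Thus $G(\gamma):=c_\gamma\sqcup u_\gamma$ verifies $C\wedge(f\supset K)$, and $h\sqcup G(\gamma)=h\sqcup F(\gamma)$. It follows that $G(\gamma)\sqsubseteq\gamma\sqcup h\sqcup\langle F\rangle$ for all $\gamma$, so $\langle G\rangle\sqsubseteq h\sqcup\langle F\rangle$ by Fact 2.5(i). Symmetrically, $\langle F\rangle\sqsubseteq h\sqcup\langle G\rangle$. Hence $h\sqcup\langle F\rangle=h\sqcup\langle G\rangle\in[Q]$. ∎

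The difficulty in Lemma 4.2 is that a verifier of $Q$ may use a verifier of $H$ other than $h_0$. We add points that detect every departure from the intended functions.

*Proof of Lemma 4.2.* Fix a solution, and let $B$ consist of $f$ and all the tokens $p_L$. The maximal points of $W$ are all the sets of tokens, each labelled by itself. For each $X\subseteq D_1$ we add one more point $\rho_X$, with label
$$N_X:=B\cup\{m_{\rm set}\}\cup\{(0,d)\mid d\neq d_X\}.$$
The points strictly above $\rho_X$ are the sets $N_X\cup\{(0,d_X),(1,a),t_X(a)\}$ for $a\in D_1$. Consider the token model on $W$, which is finite if the solution is. By Fact 2.6(iii), $z_Y$ holds at $\rho_X$ iff $Y=X$.

Choose $k\in[K]$, and let $s:=h_0\sqcup(|g|\to k)\in[P]$. Every verifier of $Q$ has the form
$$q=h\sqcup\big(|g|\to(c\sqcup(|f|\to k'))\big),$$
where $c\in[C]$, $k'\in[K]$, and $h\in[H]$ is obtained by choosing a function for each conjunct of $H$. By Fact 2.6(i), it suffices to find a point at which $q$ holds and $s$ fails.

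*Case 1: all the chosen functions are the intended ones.* Then $h=h_0$. By Lemma 3.7 there is a test point at which $h_0$ and $c$ hold. This point is maximal, and $|f|$ fails there. So $|f|\to k'$ holds there, and hence $q$ does. But $|g|$ holds there and $k\sqsupseteq|f|$ fails, so $s$ fails.

*Case 2: some chosen function differs from the intended one.* It suffices to find a point $w$ at which $h$ holds and $h_0$ fails, such that $g$ occurs in no label at or above $w$. Since $[f]$ is a singleton, the conjunct concerned is of the form (H1), (H2) or (H3).

- (H1): the functions differ at $|\alpha|$, where the intended value is $|p_L|$. Let $w:=\alpha\cup(B\setminus\{p_L\})$.
- (H2): the functions differ at $|m_\delta|\sqcup|\alpha|$, where $\delta=(R,j)$. Let $w:=B\cup\{m_\delta\}\cup\alpha\cup\{(j,d)\mid d\neq d_{\delta,\alpha}\}$.
- (H3): the functions differ at $|m_{\rm set}|\sqcup z_X$. Let $w:=\rho_X$.

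In each case $g$ occurs in no label at or above $w$, and the given argument is the only verifier of the antecedent that holds at $w$. Its intended value fails at $w$, so $h_0$ fails at $w$.

Every other verifier of the consequent holds at $w$, including the chosen value. In the third case, all verifiers of $x_0$ hold at the points strictly above $w$. So the component of $h$ for this conjunct holds at $w$. For each of the remaining conjuncts, either all verifiers of its consequent hold at $w$ and hence above it, or its antecedent contains a mode that occurs in no label at or above $w$. Therefore $h$ holds at $w$. ∎

### 4.2 Powerset frames, unnested formulas and compactness

The points $\rho_X$ take us outside the class of powerset frames. For exact entailment we can do without them. For a formula $\chi$, let
$$P^*:=H\wedge(K\supset e),\qquad\Theta(\chi):=C\supset(C\vee(f\wedge\chi)).$$

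**Lemma 4.5.**

(i) *In any model, if $s\in[P^*]\cap[\chi]$ and $s\notin[H\wedge\Theta(\chi)]$, then there are $h$ and $b$ such that $h,s,b$ satisfy the hypotheses of Lemma 3.4.*

(ii) *If $\Sigma$ has a solution, then there are a model on a powerset frame and a state $s$ such that $\emptyset$ verifies every conjunct of $H$, the state $s$ verifies both $e$ and $K\supset e$, and $s\notin[H'\wedge\Theta(\chi)]$ for every $\chi$ and every conjunction $H'$ of conjuncts of $H$.*

*Proof.* (i) Write $s=h\sqcup\langle F\rangle$, where $h\in[H]$ and $F:[K]\to[e]$. Call $c\in[C]$ *bad* if $s\sqcup c\Vdash f$. For bad $c$, choose $y_c\in[f]$ with $y_c\sqsubseteq s\sqcup c$, and let $G(c):=y_c\sqcup s\in[f\wedge\chi]$. For the other $c$, let $G(c):=c$. Then $u:=h\sqcup\langle G\rangle$ verifies $H\wedge\Theta(\chi)$, so $u\neq s$.

We have $G(c)\sqsubseteq c\sqcup s$ for all $c$, so $u\sqsubseteq s$. It follows that $\langle F\rangle\not\sqsubseteq u$. By Fact 2.5(i), there is $k\in[K]$ with $F(k)\not\sqsubseteq k\sqcup u$. Since $F(k)\sqsubseteq k\sqcup s$, we get $s\not\sqsubseteq k\sqcup u$.

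Let $b:=h\sqcup k$. If some bad $c$ were part of $b$, we would have $s\sqsubseteq G(c)\sqsubseteq c\sqcup u\sqsubseteq k\sqcup u$, a contradiction. So $(\dagger)$ holds.

(ii) Let $W$ consist of the test sets and a point $\infty$ labelled by all the tokens, with the discrete order. Take the token model on $W$, but let $e$ have the single verifier $s:=\{\infty\}$.

By induction, every verifier of a formula built from the $x_i$ and the token atoms holds at $\infty$. Together with Lemma 3.7(i), this gives $h_0=\emptyset$, so $\emptyset$ verifies every conjunct of $H$. Every $k\in[K]$ equals $W\setminus\{\infty\}$, since $|f|\sqsubseteq k$. Hence $k\to s=s$, and $s\in[K\supset e]$.

Suppose that $s=h'\sqcup\langle G\rangle$, where $h'\in[H']$ and $G:[C]\to[C\vee(f\wedge\chi)]$. At $\infty$, the state $s$ fails and $h'$ holds, so some $G(c)$ fails there. Then $G(c)\notin[C]$, so $|f|\sqsubseteq G(c)$, and $G(c)$ fails at every test point. By Lemma 3.7(ii), $c$ holds at some test point. So $\langle G\rangle$ fails at that point, whereas $s$ holds there. This is a contradiction. ∎

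**Theorem 4.6 (Powerset frames).** *Over any class of frames that includes the powerset frames, second-order validity is many-one reducible to single-premise exact entailment and to exact equivalence. Over the powerset frames themselves, these problems are many-one equivalent.*

*Proof.* By Lemmas 3.2, 3.4 and 4.5, $\sigma$ has no model iff the entailment $P^*\vDash H\wedge\Theta(P^*)$ for $\Sigma_\sigma$ holds over the class. Moreover, $\varphi\vDash\psi$ holds over the class iff $\varphi\vee\psi\equiv\psi$ does. The last claim follows from Proposition 2.7. ∎

The next result shows that decidability is lost at the first level of conditionals.

**Theorem 4.7 (Unnested formulas).** *Exact entailment with two premises is undecidable for unnested formulas.*

*Proof.* Let $\sigma$ be first-order. With $H^\circ$ and $C^\circ$ defined from $\Sigma_\sigma$ as in Remark 3.5(i), consider the entailment
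$$e,\ \ H^\circ\wedge(K\supset e)\ \vDash\ H^\circ\wedge\big(C^\circ\supset(C^\circ\vee(f\wedge e))\big).$$
All three formulas are unnested. The proof of Lemma 4.5 applies verbatim to $H^\circ$ and $C^\circ$; for part (ii), note that $[C^\circ]\subseteq[C]$. So a model of $\sigma$ yields a countermodel to the entailment. Conversely, a countermodel yields a weak solution by Remark 3.5(i), and hence a model of $\sigma$ by Lemma 3.2(ii). Thus the entailment holds iff $\sigma$ is unsatisfiable. ∎

**Theorem 4.8 (Failure of compactness).** *There are $\Gamma$ and $\psi$ such that $\Gamma\vDash\psi$, but $\Gamma_0\nvDash\psi$ for all finite $\Gamma_0\subseteq\Gamma$.*

*Proof.* Let $\sigma$ say that every set which includes $\mathrm{Start}$ and is closed under the binary relation $\mathrm{Next}$ meets $\mathrm{End}$. Equivalently, some finite $\mathrm{Next}$-path leads from $\mathrm{Start}$ to $\mathrm{End}$.

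For each $l\in\mathbb N$, enlarge $\Sigma_\sigma$ by predicates $A_l$ of type $\{1\}$ and $A'_l$ of type $\{2\}$, and by prohibitions expressing
$$\mathrm{Start}_1\Rightarrow A_0,\qquad A_l\wedge\mathrm{Next}_{1,2}\Rightarrow A'_{l+1},\qquad A'_l\wedge\mathrm{Id}_{12}\Rightarrow A_l,\qquad\neg(A_l\wedge\mathrm{End}_1).$$

The enlarged specification has no solution. Otherwise, the structure $\mathfrak M$ from the proof of Lemma 3.2 would contain a path $a_0,\dots,a_r$ from $\mathrm{Start}$ to $\mathrm{End}$. By $(*)$ and induction on $l$, we would have $A_l(\iota_1a_l)$ for all $l\leq r$, violating the last condition for $l=r$.

On the other hand, $\Sigma_\sigma$ with finitely many of the additions has a solution. Start from a model of $\sigma$ that consists of one sufficiently long path, with $\mathrm{Start}$ and $\mathrm{End}$ true only of its first and last element respectively. Form the solution of Lemma 3.2(i), and let $A_l$ and $A'_l$ hold of just the $l$th element of the path, counting from $0$.

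Now take $H$, $P^*$ and $\Theta$ for $\Sigma_\sigma$, and let $\psi:=H\wedge\Theta(e)$. Let $\Gamma$ consist of $e$, $P^*$, and the formulas $e\wedge\eta$, where $\eta$ is the instance of (H1) or (H4) for an added predicate or prohibition.

If $s$ verifies every member of $\Gamma$, then $s\Vdash\eta$ for all these $\eta$. If moreover $s\notin[\psi]$, then Lemma 4.5(i) and Remark 3.5(ii) give a solution of the enlarged specification. Hence $\Gamma\vDash\psi$.

A finite $\Gamma_0\subseteq\Gamma$ involves only finitely many additions. Apply Lemma 4.5(ii) to $\Sigma_\sigma$ with these additions, noting that they do not change $C$ or $K$. The resulting state verifies every member of $\Gamma_0$, but not $\psi$. ∎

## 5 Conclusion

We have shown that the exact logic of Fine's semantics for intuitionistic logic has no recursive axiomatization. Although its inexact logic is decidable, its relations of entailment, equivalence and containment are as complex as full second-order logic. Compactness, decidability and the finite model property all fail for exact entailment once the conditional is present. We close with three questions.

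First, our results concern the semantics of [7], in which verifiers need not be closed under fusion. They do not cover the *inclusive* variant, in which the verifiers of atoms and disjunctions are so closed, as in [10]. There the fusion of two individuals of sort $i$ would again verify $x_i$, and Lemma 3.7(ii) would fail. Is inclusive exact entailment with the conditional decidable?

Second, our coding uses disjunction, for instance in (H1) to decide each predicate on each tuple. Is exact entailment decidable for the fragment with only $\wedge$ and $\supset$?

Finally, Theorem 4.7 uses two premises and gives only first-order hardness. What is the exact complexity of the unnested fragment, and is it decidable for a single premise?

## References

[1] Almeida, R. N., and S. B. Knudstorp, "Medvedev logic is undecidable," arXiv:2609.13359, 2026.

[2] Aloni, M., A. Baltag, J. van Benthem, N. Bezhanishvili, and S. B. Knudstorp, "Teams, truthmakers, translations," arXiv:2610.15680, 2026.

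[3] Angell, R. B., "Deducibility, entailment and analytic containment," pp. 119–143 in *Directions in Relevant Logic*, Kluwer, 1989.

[4] Ciardelli, I., J. Groenendijk, and F. Roelofsen, "Attention! *Might* in inquisitive semantics," in *Proceedings of Semantics and Linguistic Theory 19*, 2009.

[5] Ciardelli, I., and J. Kontinen, "Inquisitive first-order logic is neither compact nor recursively axiomatizable," arXiv:2603.20845, 2026.

[6] Ferguson, T., and V. Punčochář, "Intuitionistic and analytic implication in truthmaker semantics," abstract, Tbilisi Symposium on Logic, Language and Computation, 2023.

[7] Fine, K., "Truth-maker semantics for intuitionistic logic," *Journal of Philosophical Logic*, vol. 43 (2014), pp. 549–577.

[8] Fine, K., "Angellic content," *Journal of Philosophical Logic*, vol. 45 (2016), pp. 199–226.

[9] Fine, K., "A theory of truthmaker content I: Conjunction, disjunction and negation," *Journal of Philosophical Logic*, vol. 46 (2017), pp. 625–674.

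[10] Fine, K., and M. Jago, "Logic for exact entailment," *Review of Symbolic Logic*, vol. 12 (2019), pp. 536–556.

[11] Hintikka, J., "Reductions in the theory of types," *Acta Philosophica Fennica*, vol. 8 (1955), pp. 57–115.

[12] Knudstorp, S. B., "Logics of truthmaker semantics: Comparison, compactness and decidability," *Synthese*, vol. 202 (2023), article 206.

[13] Korbmacher, J., "Proof systems for exact entailment," *Review of Symbolic Logic*, vol. 16 (2023).

[14] Maddux, R., "The equational theory of CA₃ is undecidable," *Journal of Symbolic Logic*, vol. 45 (1980), pp. 311–316.

[15] Trakhtenbrot, B. A., "The impossibility of an algorithm for the decision problem on finite classes," *Doklady Akademii Nauk SSSR*, vol. 70 (1950), pp. 569–572.

[16] Väänänen, J., "Second-order logic and foundations of mathematics," *Bulletin of Symbolic Logic*, vol. 7 (2001), pp. 504–520.

[17] van Fraassen, B. C., "Facts and tautological entailments," *Journal of Philosophy*, vol. 66 (1969), pp. 477–487.

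[18] Yang, F., and J. Väänänen, "Propositional team logics," *Annals of Pure and Applied Logic*, vol. 168 (2017), pp. 1406–1441.
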